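\documentclass[11pt,leqno,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\ZZ}{\mathrm{Z}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{The maximum of the sine-Gordon field by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauerschmidt and Hofstetter that, for $0<\beta<6\pi$
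and any coupling constant, the centred maximum of the lattice approximation to the continuum
sine-Gordon field on the torus has a randomly shifted Gumbel limit. The proof uses three explicit
cumulants and one interpolation formula. A position-dependent rescaling then reduces the problem
to the theorem of Ding, Roy and Zeitouni on centred Gaussian fields.
\end{abstract}

\section{Introduction and main result}

\subsection{Main result}

Let $\Omega=\R^2/\Z^2$ and, for integer $1/\epsilon$, let $\Omega_\epsilon=\epsilon\Z^2/\Z^2$.
Write $\Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$ for the nearest neighbour Laplacian.
Given $\beta>0$ and $z\in\R$, the $\epsilon$-regularised sine-Gordon field $\Phi^{\SG_\epsilon}$
is the random function on $\Omega_\epsilon$ whose Lebesgue density is proportional to
\begin{equation}\label{e:SG}
  \exp\Big[-\epsilon^2\sum_{\Omega_\epsilon}\Big(\frac12\varphi(1-\Delta^\epsilon)\varphi
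  +2z\epsilon^{-\beta/4\pi}\cos(\sqrt\beta\varphi)\Big)\Big].
\end{equation}
For $z=0$ this is the massive Gaussian free field (GFF). Set
\begin{equation}
  m_\epsilon=\frac1{\sqrt{2\pi}}\Big(2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon\Big),
  \qquad \alpha=\sqrt{8\pi}.
\end{equation}
We give a new proof of the following result, which is \cite[Theorem~1.1]{BH}.

\begin{theorem}\label{thm:main}
Let $0<\beta<6\pi$ and $z\in\R$. There is a non-constant random variable $\ZZ^\SG$ with values
in $(0,\infty)$ such that, in law as $\epsilon\to0$,
\begin{equation}
  \max_{\Omega_\epsilon}\Phi^{\SG_\epsilon}-m_\epsilon\to\frac1\alpha\big(X+\log\ZZ^\SG\big),
\end{equation}
where $X$ is a standard Gumbel variable independent of $\ZZ^\SG$.
\end{theorem}

In \cite{BH} the centring contains a further constant $b/\sqrt{2\pi}$. This only multiplies
$\ZZ^\SG$ by $e^{-2b}$, so the two statements are equivalent.

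The original proof has three stages. It sums the Mayer series of the renormalised potential and
takes its continuum limit. It then solves a stochastic differential equation to couple the field
to the GFF. Finally, it goes through the argument of Bramson, Ding and Zeitouni \cite{BDZ} with a
non-Gaussian coarse field. We replace these stages as follows.
\begin{enumerate}
\item We keep only the first three terms of the series. They are explicit, and the third is
  estimated by an algebraic identity.
\item We differentiate one expectation with respect to the scale. This shows that, for observables
  that are Lipschitz in the supremum norm, the field is close in law to a small scale GFF $\zeta$
  plus an independent smooth field. No coupling is constructed.
\item Conditionally on the smooth field, we need the maximum of $\zeta+f$ for a continuous
  function $f$. Near height $m_\epsilon$, the field $\zeta+f$ is almost equal to
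  $(1+f/m_\epsilon)\zeta$. The latter is a \emph{centred Gaussian} field, and the theorem of Ding,
  Roy and Zeitouni \cite{DRZ} applies to it as it stands.
\end{enumerate}
That theorem, stated as Theorem~\ref{thm:DRZ} below, is our only input beyond textbook probability.
It concerns Gaussian fields only, and the proof in \cite{BH} also relies on \cite{DRZ}.
We use no earlier result on the sine-Gordon model. The pathwise coupling
\cite[Theorem~1.2]{BH}, which has other applications, is neither used nor reproved here.

\subsection{Literature}

From \cite{BH} we take the heat kernel decomposition and the plan of removing the interaction below
a small fixed scale before sending $\epsilon\to0$. The coupling method of that paper was later applied to
the local extrema of the sine-Gordon field \cite{Hof} and to the maximum of $P(\phi)_2$ fields \cite{BGH}.

The analysis of the renormalised potential through the Yukawa gas and the Polchinski equation
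is due to Brydges and Kennedy \cite{BK}. Bauerschmidt and Bodineau \cite{BB} carried it out for
$\beta<6\pi$, using the cancellation within a dipole that also appears in Section~\ref{sec:potential}.
The idea of stopping the expansion at a finite order and bounding the remainder is not new either.
It goes back at least to \cite{BGN}. The versions closest to ours are the martingale method of
Lacoin, Rhodes and Vargas \cite{LRV} and the approximate solutions of the flow equation used by
Gubinelli and Meyer \cite{GM} for $\beta<6\pi$. These methods have recently been extended beyond
$6\pi$ in \cite{Meyer,BRV}, where the aim is to construct the measure.
The computation in Section~\ref{sec:comparison} is an instance of the usual semigroup interpolation
for Gaussian covariances.

Multiplying a log-correlated field by a \emph{constant} factor $1+O(1/\log\frac1\epsilon)$ in order
to shift its extreme values is a known device. It occurs in the invariance argument of Biskup and
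Louidor \cite{BL} and in an example in the introduction of \cite{DRZ}. Here the factor depends on
the position. We do not know of an earlier use of this to pass from centred to non-centred fields.

\subsection{Outline}

Section~\ref{sec:potential} bounds the truncated potential and proves its convergence.
Section~\ref{sec:comparison} contains the interpolation, and Section~\ref{sec:max} deduces
Theorem~\ref{thm:main}. The standard covariance estimates that we need are proved in
Appendix~\ref{app:heat}.

\subsection{Notation}

We fix $0<\beta<6\pi$ and $z\in\R$, and take $\epsilon$ small. The superscript $\epsilon$ is often omitted.
Constants $C$ and $O(1)$ depend only on $\beta$ and $z$ unless we say otherwise, and $C_t$ may also depend on $t$.
No constant depends on $\epsilon$. For functions on $\Omega_\epsilon$, the integral
$\int dx$ means $\epsilon^2\sum_{x\in\Omega_\epsilon}$, so the total volume is $1$. Kernels and $L^p$ norms
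refer to this measure. We write $|x|$ for the distance from $x$ to $0$ on the torus, and
\begin{equation}
  |x|_\epsilon=|x|\vee\epsilon,\qquad L_t=\sqrt t\vee\epsilon,\qquad
  \delta=1-\frac{\beta}{8\pi}\in\Big(\frac14,1\Big).
\end{equation}
The gradient in the field is $\nabla F(\varphi,x)=\epsilon^{-2}\partial F/\partial\varphi(x)$,
while $\partial\varphi$ is the spatial gradient of $\varphi\in C^1(\Omega)$.
Functions on $\Omega$ are restricted to $\Omega_\epsilon$ without comment.

\section{Convergence of the truncated potential}\label{sec:potential}

\subsection{Truncated potential}

Let
\begin{equation}
  \dot c_t=e^{-t(1-\Delta^\epsilon)},\qquad c_t=\int_0^t\dot c_s\,ds,
\end{equation}
and denote the kernels of these operators by $\dot c_t(x-y)$ and $c_t(x-y)$.
Let $\zeta_t$ and $\varphi_t$ be independent centred Gaussian fields with covariances $c_t$ and
$c_\infty-c_t$. Their sum is the GFF, and \eqref{e:SG} is its law reweighted by $e^{-V}$, where
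\begin{equation}
  V(\varphi)=2z\epsilon^{-\beta/4\pi}\int\cos(\sqrt\beta\varphi(x))\,dx .
\end{equation}
For smooth functions of $(t,\varphi)$, put
\begin{equation}
  \cL F=\partial_tF-\frac12\sum_{x,y}\dot c_t(x-y)\frac{\partial^2F}{\partial\varphi(x)\partial\varphi(y)},
  \qquad
  (\nabla F,\nabla G)_t=\int\nabla F\;\dot c_t\nabla G\,dx .
\end{equation}
The product and chain rules read
\begin{equation}\label{e:rules}
  \cL(FG)=F\cL G+G\cL F-(\nabla F,\nabla G)_t,\qquad
  \cL e^{-F}=-e^{-F}\Big(\cL F+\frac12(\nabla F,\nabla F)_t\Big).
\end{equation}

The renormalised potential $v_t(\varphi)=-\log\E e^{-V(\varphi+\zeta_t)}$ satisfies $\cL e^{-v_t}=0$.
By \eqref{e:rules}, this is the Polchinski equation $\cL v_t+\frac12(\nabla v_t,\nabla v_t)_t=0$.
For fixed $\epsilon$, the potential is smooth in $(z,t,\varphi)$. Let $v_t^n$ be the term of order $z^n$
in its Taylor expansion at $z=0$. Comparing powers of $z$ gives
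\begin{equation}\label{e:hierarchy}
  \cL v_t^n=-\frac12\sum_{j=1}^{n-1}(\nabla v_t^j,\nabla v_t^{n-j})_t .
\end{equation}
We work only with the \emph{truncated potential}
\begin{equation}
  U_t=v_t^1+v_t^2+v_t^3 .
\end{equation}
It satisfies $U_0=V$, and \eqref{e:hierarchy} shows that
\begin{equation}\label{e:remainder}
  R_t:=\cL U_t+\frac12(\nabla U_t,\nabla U_t)_t
  =\frac12\sum_{\substack{1\le j,k\le3\\ j+k\ge4}}(\nabla v_t^j,\nabla v_t^k)_t .
\end{equation}

\subsection{Statement of estimates}

The following facts about the covariance are proved in Appendix~\ref{app:heat}.

\begin{lemma}\label{lem:cov}
For $0<t\le1$, the kernel $\dot c_t$ is nonnegative and
\begin{gather}
  \label{e:heat}
  \int\dot c_t\,dx\le1,\qquad \int|x|\,\dot c_t(x)\,dx\le2\sqrt t,\qquad
  \int|\dot c_t(x+y)-\dot c_t(x)|\,dx\le C\frac{|y|}{L_t},\\
  \label{e:log}
  c_t(x)=\frac1{2\pi}\log_+\frac{L_t}{|x|_\epsilon}+O(1).
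\end{gather}
Moreover, for fixed $t$ and as $\epsilon\to0$:
\begin{enumerate}
\item[(a)] there is a continuous function $c_t^0$ on $\Omega\setminus\{0\}$ such that
  $c_t-c_t^0\to0$ uniformly on $\{|x|\ge\eta\}$, for every $\eta>0$;
\item[(b)] $c_t(\epsilon p)-\frac1{2\pi}\log\frac1\epsilon$ has a finite limit for every $p\in\Z^2$.
\end{enumerate}
\end{lemma}

The next theorem is all that we need to know about the interaction.

\begin{theorem}\label{thm:potential}
For $n=1,2,3$ and $0<t\le1$,
\begin{equation}\label{e:grad}
  \sup_\varphi\|\dot c_{t/2}\nabla v_t^n(\varphi)\|_\infty\le CL_t^{2n\delta-2}.
\end{equation}
For fixed $t\in(0,1]$, the function $\bar U_t^\epsilon(\varphi)=U_t(\varphi)-U_t(0)$ satisfies
\begin{equation}\label{e:Ubound}
  |\bar U_t^\epsilon(\varphi)|\le C_t(1+\|\partial\varphi\|_\infty),\qquad\varphi\in C^1(\Omega),
\end{equation}
and there is $\bar U_t^0:C^1(\Omega)\to\R$ such that
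$\bar U_t^\epsilon(\varphi^\epsilon)\to\bar U_t^0(\varphi)$ whenever $\varphi^\epsilon\to\varphi$ in $C^1(\Omega)$.
\end{theorem}

\subsection{Yukawa gas representation}

The term $v_t^n(\varphi)$ is $(-1)^{n+1}/n!$ times the $n$-th cumulant of $V(\varphi+\zeta_t)$.
Let $\xi=(x_j,\sigma_j)_{j\le n}$ denote a configuration of $n$ charges $\sigma_j=\pm1$, and let
$\int d\xi$ integrate over the positions and sum over the signs. Set
\begin{equation}
  z_t=z\epsilon^{-\beta/4\pi}e^{-\beta c_t(0)/2},\qquad x_{jk}=x_j-x_k,\qquad
  w_{jk}=e^{-\beta\sigma_j\sigma_kc_t(x_{jk})}.
\end{equation}
Then $\E\prod_{j}z\epsilon^{-\beta/4\pi}e^{i\sqrt\beta\sigma_j\zeta_t(x_j)}=z_t^n\prod_{j<k}w_{jk}$.
Writing each cosine as a sum of two exponentials, we obtain
\begin{equation}\label{e:vn}
  v_t^n(\varphi)=-\frac{(-z_t)^n}{n!}\int u_n(\xi)\,e^{i\sqrt\beta\sum_j\sigma_j\varphi(x_j)}\,d\xi,
\end{equation}
where $u_1=1$, $u_2=w_{12}-1$ and
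\begin{equation}\label{e:u3}
\begin{aligned}
  u_3&=w_{12}w_{13}w_{23}-w_{12}-w_{13}-w_{23}+2\\
     &=(w_{12}-1)(w_{13}w_{23}-1)+(w_{13}-1)(w_{23}-1).
\end{aligned}
\end{equation}

We call $\xi$ a \emph{dipole} if $n=2$ and $\sigma_1\ne\sigma_2$. Define the weight
$\rho(\xi)=|x_{12}|_\epsilon/L_t$ for dipoles, and $\rho(\xi)=1$ for all other configurations.
We extend functions of lattice configurations to $(\Omega\times\{\pm1\})^n$ by moving each charge to
the nearest lattice point. This preserves integrals.

\begin{lemma}\label{lem:ursell}
For $n=1,2,3$ and $0<t\le1$,
\begin{equation}\label{e:ursell}
  \int\rho\,|u_n|\,d\xi\le CL_t^{2n-2}.
\end{equation}
For fixed $t$, the functions $\rho u_n$ converge in $L^1((\Omega\times\{\pm1\})^n)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\in\{2,3\}$. Write $c=c_t$ and $L=L_t$. Integrating \eqref{e:heat} in time gives
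\begin{equation}\label{e:cL1}
  \int c\,dx\le L^2,\qquad\int|x|_\epsilon\,c(x)\,dx\le3L^3,\qquad\int|c(x+y)-c(x)|\,dx\le CL|y|.
\end{equation}

\emph{Equal signs.} Here $0\le w_{jk}\le1$ and $1-w_{jk}\le\beta c(x_{jk})$. Hence $|u_2|\le\beta c(x_{12})$ and,
by \eqref{e:u3},
\[
  |u_3|\le\beta^2\big(c(x_{12})c(x_{13})+c(x_{12})c(x_{23})+c(x_{13})c(x_{23})\big).
\]
By \eqref{e:cL1}, these configurations contribute at most $CL^{2n-2}$ to \eqref{e:ursell}.

\emph{Mixed signs.} For $\epsilon\le\eta\le1$, let $B_\eta$ be the set of configurations in which two
opposite charges are within distance $\eta$. Put
\[
  D(x)=e^{\beta c(x)}-1,\qquad J(\eta)=\int(|x|_\epsilon\wedge\eta)\,D(x)\,dx .
\]
We claim that
\begin{equation}\label{e:claim}
  \int_{B_\eta}\rho\,|u_n|\,d\xi\le CL^{2n-5}J(\eta).
\end{equation}
For $n=2$ this follows from $u_2=D(x_{12})$. For $n=3$, symmetry allows us to assume that
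$\sigma_2=\sigma_3=-\sigma_1$ and $|x_{12}|\le|x_{13}|\wedge\eta$. Then $|x_{23}|\le2|x_{13}|$, so
$c(x_{13})-c(x_{23})\le C$ by \eqref{e:log}. Since $w_{13}w_{23}=e^{\beta(c(x_{13})-c(x_{23}))}$,
the identity \eqref{e:u3} yields
\[
  |u_3|\le CD(x_{12})\,|c(x_{13})-c(x_{23})|+D(x_{13})\big(1\wedge\beta c(x_{23})\big).
\]
Integrate the first term over $x_3$. By \eqref{e:cL1}, the result is at most
$CL|x_{12}|D(x_{12})$, and here $|x_{12}|\le\eta$. Integrate the second term over $x_2$, which lies in a ball of radius
$r=|x_{13}|_\epsilon\wedge\eta\ge\epsilon$. The result is at most $C(r^2\wedge L^2)D(x_{13})\le CLrD(x_{13})$.
Integrating over the remaining positions proves \eqref{e:claim}.

By \eqref{e:log}, $D(x)\le Cc(x)$ if $|x|_\epsilon>L$, and $D(x)\le C(L/|x|_\epsilon)^{\beta/2\pi}$ otherwise.
Since $\beta<6\pi$,
\[
  J(1)\le CL^3+CL^{\beta/2\pi}\int_{|x|\le L}|x|_\epsilon^{1-\beta/2\pi}\,dx\le CL^3 .
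\]
Every configuration with mixed signs belongs to $B_1$, so \eqref{e:ursell} follows.

\emph{Convergence.} Fix $t$. By Lemma~\ref{lem:cov}(a), $\rho u_n$ converges at every configuration with distinct
positions. Outside $B_\eta$, it is bounded by a constant depending on $t$ and $\eta$, by \eqref{e:log} and $c\ge0$.
Choose $\theta\in(0,1)$ with $\theta<3-\beta/2\pi$. Then
\[
  J(\eta)\le C\eta^\theta\int|x|_\epsilon^{1-\theta-\beta/2\pi}\,dx\le C\eta^\theta ,
\]
so by \eqref{e:claim} the integral of $\rho|u_n|$ over $B_\eta$ is at most $C_t\eta^\theta$ for all $\epsilon\le\eta$.
Thus the functions $\rho u_n$ are uniformly integrable, and they converge in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}

By \eqref{e:log}, $|z_t|\le CL_t^{-\beta/4\pi}=CL_t^{2\delta-2}$. Differentiating \eqref{e:vn} gives
\[
  |\dot c_{t/2}\nabla v_t^n(\varphi,y)|\le C|z_t|^n\int|u_n(\xi)|\,
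  \Big|\sum_j\sigma_j\dot c_{t/2}(y-x_j)\Big|\,d\xi .
\]
By translation invariance, the right-hand side does not depend on $y$, so it equals its integral over $y$.
By \eqref{e:heat}, $\int|\sum_j\sigma_j\dot c_{t/2}(y-x_j)|\,dy\le C\rho(\xi)$.
Hence \eqref{e:ursell} gives the bound $CL_t^{n(2\delta-2)}L_t^{2n-2}$, which is \eqref{e:grad}.

Now fix $t$ and write
\[
  v_t^n(\varphi)-v_t^n(0)=-\frac{(-z_t)^n}{n!}\int\rho(\xi)u_n(\xi)\;
  \frac{e^{i\sqrt\beta\sum_j\sigma_j\varphi(x_j)}-1}{\rho(\xi)}\,d\xi .
\]
The quotient in the integral is bounded by $2+\sqrt\beta\|\partial\varphi\|_\infty$, which proves \eqref{e:Ubound}.
If $\varphi^\epsilon\to\varphi$ in $C^1(\Omega)$, the quotient evaluated at $\varphi^\epsilon$ converges boundedly
and almost everywhere, to a limit determined by $\varphi$. Moreover $\rho u_n$ converges in $L^1$ by
Lemma~\ref{lem:ursell}, and $z_t$ converges by Lemma~\ref{lem:cov}(b) with $p=0$.
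So $\bar U_t^\epsilon(\varphi^\epsilon)$ converges. \qed

\section{Comparison of the sine-Gordon field with the GFF}\label{sec:comparison}

We now show that the interaction can be moved, at small cost, to the coarse field $\varphi_t$.
Let
\begin{equation}
  \kappa=\min\{\delta,4\delta-1\}\in(0,1).
\end{equation}
The positivity of $\kappa$ is the second and last place where $\beta<6\pi$ is needed.

\begin{theorem}\label{thm:comparison}
Let $F:\R^{\Omega_\epsilon}\to[-1,1]$ be $1$-Lipschitz for the supremum norm. Then, for $0<t\le1$,
\begin{equation}\label{e:comparison}
  \bigg|\E F(\Phi^{\SG_\epsilon})-
  \frac{\E\big[F(\zeta_t+\varphi_t)\,e^{-U_t(\varphi_t)}\big]}{\E\,e^{-U_t(\varphi_t)}}\bigg|\le Ct^\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Put $F_t(\varphi)=\E F(\varphi+\zeta_t)$. For $t>0$, this function is smooth with bounded derivatives, and
\[
  \cL F_t=0,\qquad|F_t|\le1,\qquad\|\nabla F_t(\varphi)\|_1\le1 .
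\]
The last bound holds because $F_t$ is again $1$-Lipschitz for the supremum norm.
Write $\langle G\rangle_t=\E[G(\varphi_t)e^{-U_t(\varphi_t)}]/\E e^{-U_t(\varphi_t)}$.
The quotient in \eqref{e:comparison} is $\langle F_t\rangle_t$. It tends to $\E F(\Phi^{\SG_\epsilon})$ as $t\to0$
with $\epsilon$ fixed, because $U_0=V$.

By \eqref{e:rules} and \eqref{e:remainder},
\[
  \cL e^{-U_t}=-R_te^{-U_t},\qquad
  \cL(F_te^{-U_t})=\big((\nabla F_t,\nabla U_t)_t-R_tF_t\big)e^{-U_t}.
\]
The covariance of $\varphi_t$ has derivative $-\dot c_t$, so
$\frac{d}{dt}\E H_t(\varphi_t)=\E(\cL H_t)(\varphi_t)$ for both $H_t=e^{-U_t}$ and $H_t=F_te^{-U_t}$. Therefore
\begin{equation}\label{e:derivative}
  \frac{d}{dt}\langle F_t\rangle_t=\big\langle(\nabla F_t,\nabla U_t)_t\big\rangle_t
  -\langle R_tF_t\rangle_t+\langle R_t\rangle_t\langle F_t\rangle_t .
\end{equation}
The operator $\dot c_{t/2}$ is symmetric, contracts $L^\infty$, and has square $\dot c_t$.
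Thus \eqref{e:grad} and $L_t\le1$ imply, uniformly in the field,
\[
  |(\nabla F_t,\nabla U_t)_t|\le\|\dot c_t\nabla U_t\|_\infty\le CL_t^{2\delta-2},\qquad
  |R_t|\le CL_t^{8\delta-4}.
\]
Both bounds are at most $CL_t^{2\kappa-2}\le Ct^{\kappa-1}$. Integrating \eqref{e:derivative} proves the theorem.
\end{proof}

\section{Convergence in law of the maximum}\label{sec:max}

Let $\cG$ be the set of probability measures $\mu$ on $\R$ such that
\begin{equation}\label{e:G}
  \mu((-\infty,x])=\E\exp(-\ZZ e^{-\alpha x}),\qquad x\in\R,
\end{equation}
for some random variable $\ZZ$ with values in $(0,\infty)$. Equivalently, $\mu$ is the law of
$(X+\log\ZZ)/\alpha$ with $X$ an independent standard Gumbel variable.
Every element of $\cG$ has a continuous and positive distribution function.

\begin{lemma}\label{lem:closed}
A probability measure that is a weak limit of elements of $\cG$, or a mixture of elements of $\cG$, belongs to $\cG$.
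\end{lemma}

\begin{proof}
Suppose that $\mu_n\to\mu$, with $\mu_n$ represented by $\ZZ_n$. Along a subsequence, $\ZZ_n\to\ZZ$ in law on
$[0,\infty]$. Then \eqref{e:G} holds at the continuity points of $\mu$, and hence everywhere.
Letting $x\to\pm\infty$ shows that $\ZZ\in(0,\infty)$ almost surely.
Finite mixtures clearly stay in $\cG$. A general mixture is a weak limit of finite ones, by the law of large numbers.
\end{proof}

\subsection{Required Gaussian result}

We use the theorem of Ding, Roy and Zeitouni in the following special case.

\begin{theorem}[{\cite[Theorems~1.3 and~1.4]{DRZ}}]\label{thm:DRZ}
Let $\psi^\epsilon$ be centred Gaussian fields on $\Omega_\epsilon$ whose covariances $K^\epsilon$ satisfy the
following conditions as $\epsilon\to0$.
\begin{enumerate}
\item[(i)] $K^\epsilon(x,y)+\frac1{2\pi}\log|x-y|_\epsilon$ is bounded uniformly in $x$, $y$ and $\epsilon$.
\item[(ii)] There are $a\in C(\Omega)$ and $\gamma:\Z^2\times\Z^2\to\R$ such that, for all $p,q\in\Z^2$ and uniformly in $x$,
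\[
  K^\epsilon(x+\epsilon p,x+\epsilon q)-\frac1{2\pi}\log\frac1\epsilon-a(x)\to\gamma(p,q).
\]
\item[(iii)] There is a continuous function $h$ on $\{(x,y)\in\Omega^2:x\ne y\}$ such that $K^\epsilon-h\to0$
  uniformly on $\{|x-y|\ge\eta\}$, for every $\eta>0$.
\end{enumerate}
Then the law of $\max_{\Omega_\epsilon}\psi^\epsilon-m_\epsilon$ converges weakly to an element of $\cG$.
\end{theorem}

\begin{remark}
The theorems in \cite{DRZ} are stated for fields on a box, under assumptions (A.0)--(A.3).
To apply them, put $N=1/\epsilon$ and $\phi_p=\sqrt{2\pi}\,\psi^\epsilon(\epsilon p)$ for $p\in\{0,\dots,N-1\}^2$.
With $\|\cdot\|$ the Euclidean norm, (A.0) asks that
\[
  \var\phi_p\le\log N+C,\qquad
  \E(\phi_p-\phi_q)^2\le2\log_+\|p-q\|-|\var\phi_p-\var\phi_q|+C .
\]
Assumption (A.1) asks that $\cov(\phi_p,\phi_q)=\log N-\log_+\|p-q\|+O_\eta(1)$ for $p,q$ at distance at least $\eta N$
from the boundary. Both follow from (i): the torus distance never exceeds the Euclidean one, and the
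two are comparable away from the boundary. Assumptions (A.2) and (A.3) are (ii) and (iii), required only
away from the boundary. See also \cite{SZ} for a generalisation.
\end{remark}

\subsection{Small scale field with a continuous shift}

\begin{proposition}\label{prop:shift}
Fix $t\in(0,1]$ and $f\in C(\Omega)$. As $\epsilon\to0$, the law of
$\max_{\Omega_\epsilon}(\zeta_t+f)-m_\epsilon$ converges weakly to some $\mu_{t,f}\in\cG$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $t$ and $f$. Consider the centred Gaussian field
\[
  \psi^\epsilon(x)=\Big(1+\frac{f(x)}{m_\epsilon}\Big)\zeta_t(x).
\]
Since $0\le c_t\le Cm_\epsilon$, its covariance is
\[
  K^\epsilon(x,y)=c_t(x-y)+\big(f(x)+f(y)\big)\frac{c_t(x-y)}{m_\epsilon}+O\Big(\frac1{m_\epsilon}\Big).
\]
The middle term is bounded, so \eqref{e:log} gives condition (i). On $\{|x-y|\ge\eta\}$ the middle term tends
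to $0$ uniformly, so Lemma~\ref{lem:cov}(a) gives (iii) with $h(x,y)=c_t^0(x-y)$.
By Lemma~\ref{lem:cov}(b), $c_t(\epsilon(p-q))/m_\epsilon\to1/\alpha$, and (ii) holds with $a=2f/\alpha$.
Theorem~\ref{thm:DRZ} shows that the law of $\max\psi^\epsilon-m_\epsilon$ converges to some $\mu_{t,f}\in\cG$.

Fix $s\in\R$. For small $\epsilon$, the factor $1+f/m_\epsilon$ is positive, and then at every point $x$
\[
  \zeta_t(x)+f(x)\le m_\epsilon+s\quad\Longleftrightarrow\quad
  \psi^\epsilon(x)\le m_\epsilon+s+\frac{f(x)(s-f(x))}{m_\epsilon}.
\]
The last term tends to $0$ uniformly in $x$. As $\mu_{t,f}$ has no atoms, it follows that
\[
  \P\big(\max(\zeta_t+f)-m_\epsilon\le s\big)\to\mu_{t,f}((-\infty,s]).\qedhere
\]
\end{proof}

\subsection{Limiting distribution of the reweighted field}

Let $\mathrm{BL}$ be the set of $1$-Lipschitz functions $g:\R\to[-1,1]$.

\begin{proposition}\label{prop:reweighted}
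For each $t\in(0,1]$ there is $\mu_t\in\cG$ such that, for all $g\in\mathrm{BL}$,
\begin{equation}\label{e:reweighted}
  \lim_{\epsilon\to0}
  \frac{\E\big[g(\max(\zeta_t+\varphi_t)-m_\epsilon)\,e^{-U_t(\varphi_t)}\big]}{\E\,e^{-U_t(\varphi_t)}}=\mu_t(g).
\end{equation}
\end{proposition}

\begin{proof}
We first realise all the coarse fields on one probability space. Let
$\Omega_\epsilon^*=2\pi\Z^2\cap(-\pi/\epsilon,\pi/\epsilon]^2$. The eigenvalues of $1-\Delta^\epsilon$ are
$\omega_\epsilon(k)=1+\epsilon^{-2}\sum_{j=1}^2(2-2\cos\epsilon k_j)$ for $k\in\Omega_\epsilon^*$, and they satisfy
\begin{equation}\label{e:omega}
  \omega_\epsilon(k)\ge1+\tfrac13|k|^2,\qquad0\le1+|k|^2-\omega_\epsilon(k)\le\epsilon^2|k|^4 .
\end{equation}
With independent standard Gaussian variables $Y_k,Y_k'$, define
\[
  \varphi^\epsilon(x)=\sum_{k\in\Omega_\epsilon^*}\frac{e^{-t\omega_\epsilon(k)/2}}{\sqrt{\omega_\epsilon(k)}}
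  \big(Y_k\cos(k\cdot x)+Y_k'\sin(k\cdot x)\big),\qquad x\in\Omega .
\]
On $\Omega_\epsilon$, this field has covariance $c_\infty-c_t$, so it has the law of $\varphi_t$.
By \eqref{e:omega}, its coefficients converge, and the series is dominated term by term in $C^1(\Omega)$ by
\[
  \Lambda=\sum_{k\in2\pi\Z^2}(1+|k|)\,e^{-t|k|^2/6}\big(|Y_k|+|Y_k'|\big).
\]
The weights in this sum are summable, so $\Lambda$ has all exponential moments by Jensen's inequality.
In particular, $\varphi^\epsilon$ converges almost surely in $C^1(\Omega)$ to some $\varphi^0$.

Let $G^\epsilon(f)=\E\,g(\max(\zeta_t+f)-m_\epsilon)$. Since $\zeta_t$ and $\varphi_t$ are independent, the quotient in
\eqref{e:reweighted} equals
\[
  \E\big[G^\epsilon(\varphi^\epsilon)e^{-\bar U_t^\epsilon(\varphi^\epsilon)}\big]\big/\,
  \E\,e^{-\bar U_t^\epsilon(\varphi^\epsilon)} .
\]
Each $G^\epsilon$ is $1$-Lipschitz for the supremum norm, so Proposition~\ref{prop:shift} gives
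$G^\epsilon(\varphi^\epsilon)\to\mu_{t,\varphi^0}(g)$ almost surely. By Theorem~\ref{thm:potential},
$\bar U_t^\epsilon(\varphi^\epsilon)\to\bar U_t^0(\varphi^0)$ almost surely and
$|\bar U_t^\epsilon(\varphi^\epsilon)|\le C_t(1+\Lambda)$. Dominated convergence proves \eqref{e:reweighted} with
\[
  \mu_t=\E\big[\mu_{t,\varphi^0}\,e^{-\bar U_t^0(\varphi^0)}\big]\big/\,\E\,e^{-\bar U_t^0(\varphi^0)} .
\]
This is a mixture of elements of $\cG$, so $\mu_t\in\cG$ by Lemma~\ref{lem:closed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M_\epsilon=\max\Phi^{\SG_\epsilon}-m_\epsilon$. For $g\in\mathrm{BL}$, apply Theorem~\ref{thm:comparison} to
$F(\varphi)=g(\max\varphi-m_\epsilon)$. Together with Proposition~\ref{prop:reweighted}, this gives
\begin{equation}\label{e:final}
  \limsup_{\epsilon\to0}|\E g(M_\epsilon)-\mu_t(g)|\le Ct^\kappa .
\end{equation}
Hence $\sup_{g\in\mathrm{BL}}|\mu_s(g)-\mu_t(g)|\le C(s^\kappa+t^\kappa)$. The left-hand side is the bounded
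Lipschitz distance, which is a complete metric for weak convergence of probability measures on $\R$
\cite[Chapter~11]{Dudley}. So $\mu_t$ converges as $t\to0$ to a probability measure $\mu$, and $\mu\in\cG$ by
Lemma~\ref{lem:closed}. Letting $t\to0$ in \eqref{e:final} shows that the law of $M_\epsilon$ converges to $\mu$.
Let $\ZZ^\SG$ represent $\mu$ as in \eqref{e:G}.

It remains to show that $\ZZ^\SG$ is not constant. Let $\tau\in(2\pi/\sqrt\beta)\Z$ and
$r_\tau=\exp(-\tau\int\Phi^{\SG_\epsilon}dx-\tau^2/2)$. The cosine in \eqref{e:SG} is invariant under
$\varphi\mapsto\varphi+\tau$, so this change of variables gives
\[
  \E r_\tau=1,\qquad\P(M_\epsilon\le0)=\E\big[r_\tau\mathbf 1_{M_\epsilon\le-\tau}\big].
\]
Now $\E r_\tau^2=e^{\tau^2}\E r_{2\tau}=e^{\tau^2}$. By the Cauchy--Schwarz inequality, in the limit $\epsilon\to0$,
\[
  \mu((-\infty,-\tau])\ge e^{-\tau^2}\mu((-\infty,0])^2 .
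\]
If $\ZZ^\SG$ were constant, the left-hand side would be $\exp(-\ZZ^\SG e^{\alpha\tau})$, and the inequality
would fail for large $\tau$. \qed

\appendix
\section{Heat kernel estimates}\label{app:heat}

We prove Lemma~\ref{lem:cov}. Let $S_t$ be the random walk on $\epsilon\Z^2$ with generator $\Delta^\epsilon$,
started at $0$, so that
\begin{equation}\label{e:walk}
  \dot c_t(x)=e^{-t}\epsilon^{-2}\,\P(S_t=x\bmod\Z^2).
\end{equation}
The two coordinates of $S_t$ are independent copies of $\epsilon(P-P')$, where $P$ and $P'$ are independent
Poisson variables with mean $\lambda=t/\epsilon^2$.

\begin{proof}[Proof of \eqref{e:heat}]
Nonnegativity and the first two bounds follow from \eqref{e:walk} and $\E|S_t|^2=4t$.
The $\ell^1$ distance between the laws of $P$ and $P+1$ is
$\E|1-P/\lambda|\le2\wedge\lambda^{-1/2}\le2\epsilon/L_t$. This gives the third bound when $y$ is one lattice step.
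The triangle inequality gives it in general.
\end{proof}

For the remaining statements, we compare $\dot c_t(x)=\sum_{k\in\Omega_\epsilon^*}e^{-t\omega_\epsilon(k)}e^{ik\cdot x}$
with the continuum kernel. For $t\le1$, the latter is
\begin{equation}\label{e:continuum}
  \dot c_t^0(x)=\sum_{k\in2\pi\Z^2}e^{-t(1+|k|^2)}e^{ik\cdot x}
  =e^{-t}\sum_{y\in x+\Z^2}\frac{e^{-\|y\|^2/4t}}{4\pi t}
  =\frac{e^{-|x|^2/4t}}{4\pi t}+O(1).
\end{equation}
Using \eqref{e:omega} for $k\in\Omega_\epsilon^*$, and $1\le\epsilon^2|k|^2$ for the other $k$, we get
\begin{equation}\label{e:lclt}
  |\dot c_t(x)-\dot c_t^0(x)|\le\epsilon^2\sum_{k\in2\pi\Z^2}\big(t|k|^4+|k|^2\big)e^{-t|k|^2/3}\le C\frac{\epsilon^2}{t^2}.
\end{equation}

\begin{proof}[Proof of \eqref{e:log}]
For $t\le\epsilon^2$, we have $0\le c_t\le1$ by \eqref{e:walk}, and the logarithm in \eqref{e:log} vanishes.
For $t>\epsilon^2$, this bound together with \eqref{e:continuum} and \eqref{e:lclt} gives
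\[
  c_t(x)=\int_{\epsilon^2}^t\frac{e^{-|x|^2/4s}}{4\pi s}\,ds+O(1)
  =\frac1{4\pi}\log_+\frac{t}{|x|_\epsilon^2}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (a) and (b)]
Fix $A\ge1$. For $A\epsilon^2\le t$, \eqref{e:walk} and \eqref{e:lclt} give
\begin{equation}\label{e:split}
  c_t(x)=\int_0^Ae^{-\epsilon^2r}\,\P(S_{\epsilon^2r}=x\bmod\Z^2)\,dr
  +\int_{A\epsilon^2}^t\dot c_s^0(x)\,ds+O(1/A).
\end{equation}
On $\{|x|\ge\eta\}$, the first integral is at most $2A^{3/2}\epsilon/\eta$ by Markov's inequality. The second converges
uniformly to $c_t^0(x)=\int_0^t\dot c_s^0(x)\,ds$, which is continuous for $x\ne0$.
Letting $\epsilon\to0$ and then $A\to\infty$ proves (a).

Now let $x=\epsilon p$. The first integral in \eqref{e:split} converges, because the law of $S_{\epsilon^2r}/\epsilon$
does not depend on $\epsilon$. The Fourier series in \eqref{e:continuum} shows that
$|\dot c_s^0(\epsilon p)-\dot c_s^0(0)|\le C\epsilon^2\|p\|^2/s^2$. So the second integral equals
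\[
  \frac1{2\pi}\log\frac1\epsilon+\frac1{4\pi}\log\frac tA
  +\int_{A\epsilon^2}^t\Big(\dot c_s^0(0)-\frac1{4\pi s}\Big)\,ds+O(\|p\|^2/A).
\]
The last integrand is bounded by \eqref{e:continuum}, so its integral converges as $\epsilon\to0$.
Thus the upper and lower limits of $c_t(\epsilon p)-\frac1{2\pi}\log\frac1\epsilon$ are finite and differ by at most
$C(1+\|p\|^2)/A$. Since $A$ is arbitrary, (b) follows.
\end{proof}

\end{document}
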